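\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
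\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\setlength{\parindent}{0pt}
\setlength{\parskip}{5pt}

\begin{center}
\Large\textbf{FLUID-RIGID BODY INTERACTION WITH NAVIER SLIP:\\ GLOBAL WEAK SOLUTIONS THROUGH COLLISIONS}\\[8mm]
\textbf{Abstract}
\end{center}

We consider finitely many rigid bodies in a three-dimensional viscous incompressible fluid which may conduct electricity and which obeys the Navier slip condition on all solid surfaces. In this model collisions occur in finite time, and weak solutions were known only up to the first one. We continue them through every collision at which the contacts are nondegenerate and the bodies are not jammed. This gives global solutions for small strictly convex bodies, and for any number of balls with almost any radii below a bound set by the container. Touching bodies are free to roll, slide and separate. The contact reaction is a measure. It is repulsive up to a part dominated by the defect in the energy balance, and we show that this defect lives on a null set of times. An example shows that existence can fail for jammed bodies.

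\section{Introduction}

This article is about what happens to rigid bodies in a viscous fluid after they have hit each other or the wall of their container. Our starting point is the work of Bene\v{s}ov\'a, Ne\v{c}asov\'a, Scherz and Schl\"omerkemper \cite{BNSS} on a body in an electrically conducting fluid. Their solutions end at the first collision, and they name conducting bodies and other boundary conditions among the next problems. We treat conducting bodies with the slip condition, under which smooth bodies do collide. The result is new also without a magnetic field.

For the \emph{no-slip condition}, global weak solutions were constructed by San Mart\'in, Starovoitov and Tucsnak \cite{SST} in two dimensions and by Feireisl \cite{F} in three. The construction in \cite{F} glues the solids together when they touch. The same convention is used in the recent work \cite{BN}. However, the no-slip model predicts that a ball never reaches a flat wall, see Hillairet \cite{H} and Hillairet and Takahashi \cite{HT}. A survey is given in \cite{O}.

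The standard remedy is the \emph{Navier slip condition}. With slip on both surfaces, the drag on a ball at distance $h$ from a wall grows only like $\log(1/h)$, see Hocking \cite{Ho}. G\'erard-Varet, Hillairet and Wang \cite{GHW} proved that a falling ball then touches the wall in finite time. The existence theorem of G\'erard-Varet and Hillairet \cite{GH} stops at that moment, and so does its compressible counterpart \cite{NRRS}. Two results go beyond a collision. Neustupa and Penel \cite{NP} solve the fluid equations around bodies whose motion is prescribed. Chemetov and Ne\v{c}asov\'a \cite{CN} obtain global solutions for one free body with slip on the body and no slip on the wall. To our knowledge, no continuation past a collision was known for free bodies with slip on both of the colliding surfaces.

Gluing is not an option in that case, because rolling and sliding have finite dissipation and must be admitted among the test functions. Nor is the usual weak formulation sufficient. It allows a heavy ball to hang from the ceiling forever, see Remark \ref{rem:ceiling}. One also has to define the reaction at a contact and determine its sign. Our main result does both.

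As in the theory of impacts without a fluid \cite{S}, we approximate contact by a short-range repulsion. To identify the limit of this force we need a test function which opens a contact. The use of such functions in a thin gap goes back to \cite{H,GHW}. Ours has infinite dissipation at contact. We build it from an exact solution of a thin-film problem, so that the divergent part of the viscous term is a time derivative. The remainder and the convective term are critical: they converge only if the dissipation does not concentrate at the contact point. We exclude such a concentration at almost every time $t$ by comparing the solution, on a short interval, with a truncated and transported copy of its own velocity at time $t$.

The model and the main result are stated in Sections \ref{sec:model} and \ref{sec:main}. Section \ref{sec:test} provides the test functions. The approximate system is solved in Section \ref{sec:approx}, and the two limit passages occupy Sections \ref{sec:n} and \ref{sec:delta}. Three auxiliary lemmas are proved in the Appendix.

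\subsection{Model description}\label{sec:model}

Let $\Omega,S_1,\dots,S_N\subset\R^3$, $N\ge1$, be bounded $C^\infty$ domains. A \emph{configuration} $q=(X_1,\dots,X_N)$ is an $N$-tuple of orientation preserving isometries. We write $S_i(q)=X_iS_i$ and regard $S_0(q)=\R^3\setminus\overline\Omega$ as a solid at rest. The configuration is \emph{admissible} if the open sets $S_0(q),\dots,S_N(q)$ are disjoint. The fluid fills the complement $F(q)$ of their closures. A velocity of $q$ is an $N$-tuple $\xi=(\xi_1,\dots,\xi_N)$ of rigid velocity fields, and we put $\xi_0=0$.

The density $\rho$ equals $1$ in the fluid and a constant $\rho_i>0$ in the $i$-th body. The conductivity $\sigma$ is likewise a positive constant in each phase, and the permeability is $1$. Let $\nu,\alpha>0$ be the viscosity and the friction coefficient. Let $n$ be the normal pointing into the fluid and $[u]$ the fluid velocity minus the solid velocity on $\partial F$. With the symmetric gradient $\D$, the stress $\mathbb T=2\nu\D u-p\,\mathrm{Id}$ and the force $f=\rho g+\curl B\times B$, the equations between collisions are
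\begin{align*}
\partial_tu+u\cdot\nabla u=\dv\mathbb T+f,\qquad \dv u&=0&&\text{in }F(q(t)),\\
[u]\cdot n=0,\qquad(\mathbb Tn)_{\rm tan}&=\alpha[u]&&\text{on }\partial F(q(t)),\\
\frac{d}{dt}\int_{S_i}\rho u\cdot\xi_i\,dx&=\int_{\partial S_i}\mathbb Tn\cdot\xi_i\,dS+\int_{S_i}f\cdot\xi_i\,dx&&\text{for all rigid }\xi_i,\ i\ge1,\\
\partial_tB+\curl E=0,\quad\dv B=0,\quad\curl B&=\sigma(E+u\times B)&&\text{in }\Omega,\\
B\cdot n=0,\qquad E\times n&=0&&\text{on }\partial\Omega.
\end{align*}
In the solids, $u$ is the rigid velocity $\dot q$. The choice $B=0$ gives the system of \cite{GH}, with $N$ bodies.

\subsection{Weak formulation and main result}\label{sec:main}

A \emph{contact} of an admissible configuration is a point $x\in\partial S_i(q)\cap\partial S_j(q)$ with $i<j$. It is \emph{nondegenerate} if the height of the gap between the two surfaces, as a function on their common tangent plane, has a positive definite Hessian at $x$. A velocity $\xi$ opens the contact with the speed
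\[
\zeta_x(\xi)=(\xi_j-\xi_i)(x)\cdot n_i,
\]
where $n_i$ is the outer normal of $S_i(q)$.

\begin{definition}
An admissible configuration is \emph{regular} if its contacts are nondegenerate and it is not jammed, that is, some velocity $\xi$ satisfies $\zeta_x(\xi)>0$ at all contacts $x$.
\end{definition}

In particular, contact-free configurations are regular. Let $\cH(q)$ be the space of fields $u\in L^2(\R^3)$ which are divergence-free in $\R^3$, rigid in each body and zero in $S_0$. We write $\zeta_x(u)$ for the value of $\zeta_x$ on the rigid part of $u$. Let $V(q)\subset\cH(q)$ be the subspace on which
\[
\|u\|_V^2=\|u\|_2^2+\|\nabla u\|_{L^2(F)}^2+\|[u]\|^2_{L^2(\partial F)}
\]
is finite, and let $Y=\{b\in H^1(\Omega):\dv b=0,\ b\cdot n|_{\partial\Omega}=0\}$. We set
\begin{gather*}
a(u,\phi)=2\nu\int_F\D u:\D\phi\,dx+\alpha\int_{\partial F}[u]\cdot[\phi]\,dS,\\
\cE=\frac12\int_\Omega\rho|u|^2+|B|^2\,dx,\qquad D=a(u,u)+\int_\Omega\sigma^{-1}|\curl B|^2dx .
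\end{gather*}
The residual of the momentum equation on an interval $I=[t_1,t_2]$ is
\[
\cR(\phi;I)=\int_I\Big(\int_\Omega\rho u\cdot(\partial_t\phi+u\cdot\nabla\phi)+f\cdot\phi\,dx-a(u,\phi)\Big)dt-\Big[\int_\Omega\rho u\cdot\phi\,dx\Big]_{t_1}^{t_2}.
\]
Here $\phi$ is differentiated separately in each phase. We write $\cR(\phi)$ if $t_1=0$, $u(0)=u_0$ and $t_2$ lies beyond the support of $\phi$.

Let $q$ be a locally Lipschitz motion on $[0,T')$ with nondegenerate contacts. Let $d(t,x)$ be the second smallest of the numbers $\dist(x,S_i(q(t)))$, $0\le i\le N$. It measures the local width of the fluid and vanishes exactly at the contacts. A \emph{virtual velocity} is a field $\phi(t)\in\cH(q(t))$ with compact support in $[0,T')$, whose rigid part is Lipschitz in $t$ and whose fluid part is locally Lipschitz in $(t,x)$, up to the boundary, on $\{d>0\}$. The space $\cT$ consists of the virtual velocities with
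\begin{equation}\label{reg}
|\phi|+d^{1/2}|\nabla\phi|+d\,|\partial_t\phi|\le C\qquad\text{in the fluid.}
\end{equation}
It contains all virtual velocities with Lipschitz fluid part. By Lemma \ref{lem:sec} it contains fields which make touching bodies roll and slide.

\begin{definition}
A \emph{weak solution} on $[0,T')$ consists of such a motion $q$ with $q(0)=q_0$ and of fields $u\in L^\infty_{\rm loc}([0,T');L^2)$, $B\in L^\infty_{\rm loc}([0,T');L^2)\cap L^2_{\rm loc}([0,T');Y)$ with the following properties. For almost all $t$, $u(t)\in V(q(t))$ has the rigid part $\dot q(t)$, and $\|u\|_V\in L^2_{\rm loc}([0,T'))$. Moreover $\cR(\phi)=0$ for all $\phi\in\cT$,
\begin{equation}\label{ind}
\int_0^{T'}\!\!\int_\Omega B\cdot\partial_tb+(u\times B-\sigma^{-1}\curl B)\cdot\curl b\,dxdt+\int_\Omega B_0\cdot b(0)\,dx=0
\end{equation}
for all $b\in C_c^\infty([0,T')\times\overline\Omega)$, and $\cE(t)+\int_0^tD\le\cE_0+\int_0^t\!\int\rho g\cdot u$ for almost all $t$.
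\end{definition}

A field which opens a contact cannot satisfy \eqref{reg}. In Section \ref{sec:test} we attach to each narrow gap a field $w=O(d^{-1/2})$ which opens it with unit speed. We also define its part $w^\delta$ near the points where the gap is narrower than $\delta^2$. Let $\cT^*\supset\cT$ be the space of virtual velocities $\phi$ such that $\phi-\zeta(\phi)w$ satisfies \eqref{reg} near each point of the contact set $Z=\{(t,x):d(t,x)=0\}$. Let $\phi^\delta$ be obtained from $\phi$ by subtracting $\zeta(\phi)w^\delta$ in every gap. Our main result reads as follows.

\begin{theorem}\label{main}
Let $q_0$ be regular, $u_0\in\cH(q_0)$, $g\in L^\infty((0,\infty)\times\Omega)$, and let $B_0$ lie in the $L^2$-closure of $Y$. There is a weak solution on an interval $[0,T')$, $T'>0$, such that either $T'=\infty$ or $\lim_{t\to T'}q(t)$ exists and is not regular. It has the following properties.
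\begin{enumerate}
\item[(i)] There is a Radon measure $\fe\ge0$ on $[0,T')$, singular with respect to the Lebesgue measure, such that
\begin{equation}\label{energy}
\cE(t)+\int_0^tD\,d\tau+\fe([0,t])=\cE_0+\int_0^t\!\!\int_\Omega\rho g\cdot u\,dxd\tau\qquad\text{for almost all }t.
\end{equation}
\item[(ii)] There is a signed Radon measure $\lambda$ on $Z$, the contact reaction, such that
\begin{equation}\label{reaction}
\lim_{\delta\to0}\cR(\phi^\delta)+\int_Z\zeta_x(\phi(t))\,d\lambda(t,x)=0\qquad\text{for all }\phi\in\cT^*.
\end{equation}
Its negative part satisfies $\lambda^-(I\times\R^3)\le C_T\,\fe(I)$ for all Borel sets $I\subset[0,T]$, $T<T'$. In particular the reaction is repulsive outside a null set of times.
\item[(iii)] At every $t$ the essential one-sided weak limits $u(t\pm)$ exist, with the convention $u(0-)=u_0$, and
\begin{equation}\label{jump}
\int_\Omega\rho\,\big(u(t+)-u(t-)\big)\cdot\phi\,dx=\sum_x\lambda(\{(t,x)\})\,\zeta_x(\phi)\qquad\text{for all }\phi\in\cH(q(t)).
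\end{equation}
If $t>0$ and $q(t)$ has a single contact $x$, then $\lambda(\{(t,x)\})\ge0$.
\item[(iv)] There is $v_*>0$, depending only on the shapes, $q_0$, $\nu$ and $\alpha$, such that $u(0+)=u_0$ whenever $0\le\zeta_x(u_0)\le v_*$ at all contacts of $q_0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
In each of the following cases all admissible configurations are regular, so that $T'=\infty$ for all data.
\begin{enumerate}
\item[(a)] The bodies are convex, their principal curvatures are positive and exceed those of $\partial\Omega$, and $n(x)\cdot n(x')>0$ for all $x,x'\in\partial\Omega$ with $|x-x'|\le\sum_i\operatorname{diam}S_i$.
\item[(b)] The bodies are balls whose radii $(r_1,\dots,r_N)\in(0,R)^N$ avoid a certain Lebesgue null set. Here $R$ is any number such that $\dist(\cdot,\partial\Omega)$ is smooth at the points of $\Omega$ where it is less than $R$.
\end{enumerate}
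\end{corollary}

Curvatures are counted as positive for the boundary of a ball. Case (b) puts no restriction on the number of balls or on their volume fraction.

\begin{remark}[Jamming]\label{rem:jam}
The hypothesis on jamming cannot be dropped. Take the unit ball, with $\rho_1\ne1$, in $\Omega=\{x_1^2+x_2^2+4x_3^2<4\}$, and let $g=e_1$, $u_0=B_0=0$. The only admissible centre is the origin, and the two contacts $\pm e_3$ are nondegenerate. For $\phi\in\cH(q)$ we have $\int\phi=0$ and hence $\int\rho g\cdot\phi=(\rho_1-1)\int_{S_1}g\cdot\phi$. So $g$ does no work, and a weak solution must have $u=B=0$. But Lemma \ref{lem:sec} gives a test function in $\cT$ with rigid part $\beta(t)e_1$, and its residual is $(\rho_1-1)|S_1|\int\beta$. There is therefore no weak solution on any interval.
\end{remark}

\begin{remark}[Detachment]\label{rem:ceiling}
Let a ball with $\rho_1>1$ touch only a flat ceiling, and let $g=-e_3$, $u_0=B_0=0$. The state of rest is a weak solution. It violates (ii), since \eqref{reaction} gives $\lambda=-(\rho_1-1)|S_1|\,dt$. As long as the ball stays on the ceiling, the energy inequality forces $u=B=0$. Hence the solution of Theorem \ref{main} does not stay there on any initial interval.
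\end{remark}

\begin{remark}[Rebound]
Suppose that $q(t)$ has one contact and $\zeta(u(t-))=-v<0$. Let $z\in\cH(q(t))$ represent $\zeta$ in the $\rho$-weighted product, and let $e\in[0,1]$. We may restart at time $t$ from $u(t-)+(1+e)vz/\zeta(z)$. This adds a positive atom to $\lambda$ and lowers the energy by $(1-e^2)v^2/(2\zeta(z))$. If $ev\le v_*$, the solids separate with the speed $ev$ by (iv).
\end{remark}

We claim neither uniqueness nor a fixed restitution law at all impacts. We also do not exclude an attractive reaction on the null set of times that carries $\fe$. In contrast to \cite{BNSS}, the fluid is homogeneous and the bodies are not perfect insulators.

\section{Test functions near a contact}\label{sec:test}

We fix an admissible $q_*$ with nondegenerate contacts. They form a finite set $\cC$. We work in a small neighbourhood $\cU$ of $q_*$, and all constants are uniform for admissible $q\in\cU$. Throughout, $\chi$ is a smooth nonincreasing function with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

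\subsection{Coordinates}

Let $c\in\cC$ be a contact between $S_i$ and $S_j$, $i<j$. Near $c$, the signed distance to $S_j(q)$ has a nondegenerate minimum on $\partial S_i(q)$. The minimum point and the minimum value $h=h_c(q)$ are smooth in $q$, and $q\in\cU$ is admissible if and only if all $h_c\ge0$. Choose orthonormal coordinates $(y,z)\in\R^2\times\R$, smooth in $q$, with origin at the minimum point and $e_z=n_i$. For $|y|<4r_0$ the fluid lies between two graphs $z=\gamma_\pm(y)$, with $\gamma_-(0)=0$ and $\nabla\gamma_\pm(0)=0$. We call its part $|y|<r_0$ the \emph{gap}. With $H=\gamma_+-\gamma_-$ and a positive definite quadratic form $H_0$,
\[
H=h+H_0(y)+O(|y|^3),\qquad H\simeq h+|y|^2\simeq d,\qquad|\nabla\gamma_\pm|\lesssim|y|.
\]
Outside the gaps $d\simeq1$. We extend $\zeta=\zeta_c$ to $\cU$ by $\zeta(\xi)=(\xi_j-\xi_i)(0)\cdot e_z$. Along a motion, $\dot h=\zeta(\dot q)$ and $\partial_tH=\dot h+O(|\dot q||y|^2)$.

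Put $s=(z-\gamma_-)/H\in[0,1]$. Points with fixed $(y,s)$ move with speed $O(|\dot q|)$. For a field $v=(v',v_3)$ let
\[
\hat v=\big(Hv',\ v_3-v'\cdot(\nabla\gamma_-+s\nabla H)\big),\qquad\bar v=\int_0^1v'\,ds .
\]
Then $H\dv v=\dv_{y,s}\hat v$. If $u\in\cH(q)$ has the rigid part $\xi$, then $\hat u_3$ equals $G_-=\xi_i\cdot(-\nabla\gamma_-,1)$ at $s=0$ and $G_+=\xi_j\cdot(-\nabla\gamma_+,1)$ at $s=1$. Testing $\dv u=0$ with functions of $y$ gives, on the whole disk and also for $h=0$,
\begin{equation}\label{flux}
\dv(H\bar u)=-G,\qquad G:=G_+-G_-=\zeta(\xi)+O(|\xi||y|).
\end{equation}

We shall transport fields between configurations. Given $\xi$, take the velocity of the points with fixed $(y,s)$ for $|y|<2r_0$ and the field $\xi_i$ near the rest of $\partial S_i$, and join them by a partition of unity. The result has the normal velocity of the boundary. We integrate it along the rays from $q_*$ in a chart, outside the sets $|y|<r_0$, and keep $(y,s)$ fixed inside these sets. By composition we get maps $\Theta_{q',q}$ from $\overline{F(q)}$ to $\overline{F(q')}$ which obey the group law. They are diffeomorphisms, smooth in $(q',q)$, except on the axes $y=0$ of contacts that are closed in $q$ or $q'$. Let $\cP_{q',q}$ be the Piola transform,
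\[
(\cP_{q',q}v)\circ\Theta=(\det\nabla\Theta)^{-1}\nabla\Theta\,v .
\]
It preserves the divergence constraint and tangency to the boundary. Along a motion $q'(\tau)$, the velocity $X$ of $\Theta_{q'(\tau),q}$ satisfies $|X|+d|\nabla X|\lesssim|\dot q'|$. Since $\partial_\tau\cP v=-X\cdot\nabla\cP v+\cP v\cdot\nabla X-(\dv X)\cP v$, we have
\begin{equation}\label{piola}
|\partial_\tau\cP v|\lesssim|\dot q'|\big(|\nabla\cP v|+d^{-1}|\cP v|\big).
\end{equation}

Finally, $\int_{F\cap\{d<\varepsilon^2\}}d^{-1}dx\lesssim\varepsilon^2$. By Lemma \ref{lem:ineq} and H\"older's inequality, if $\phi$ satisfies \eqref{reg}, the fluid region $\{d<\varepsilon^2\}$ and its boundary contribute at most
\begin{equation}\label{tail}
C\varepsilon\big(1+\|u\|_V^2+\|B\|_{H^1}^2\big)
\end{equation}
to the time integrand of $\cR(\phi;I)$.

\subsection{A solenoidal cut-off}

\begin{lemma}\label{lem:cut}
Let $r\le r_0$, $h\le2r^2$ and $\eta=1-\chi(|y|/r)$. Let $F_r$ be the fluid region $r<|y|<2r$. Let $v\in H^1(F_r)$ be divergence-free and tangent to both surfaces, with zero flux through the cylinders $|y|=\mathrm{const}$. There is a field $\cK_rv$, linear in $v$ and supported in $\overline{F_r}$, such that $\eta v+\cK_rv$ is divergence-free and tangent to both surfaces, and
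\[
\int_{F_r}|\nabla\cK_rv|^2+r^{-2}|\cK_rv|^2dx+\int_{\partial F}|\cK_rv|^2dS\lesssim\int_{F_r}|\nabla v|^2+r^{-2}|v|^2dx.
\]
If $v$ satisfies \eqref{reg} along a Lipschitz motion, then so does $\cK_rv$, uniformly in $r$.
\end{lemma}

\begin{proof}
We have $H\bar v=\nabla^\perp\psi$ for a function $\psi$ with zero mean on the annulus. Put $M=H\int_0^s(v'-\bar v)\,ds$, so that $\hat v_3=-\dv_yM$ and $M=0$ for $s=0,1$. Define
\[
\widehat{\cK_rv}=\big(\psi\nabla^\perp\eta,\ -\nabla\eta\cdot M\big).
\]
Then $\eta\hat v+\widehat{\cK_rv}=\big(\nabla^\perp(\eta\psi)+\partial_s(\eta M),\,-\dv_y(\eta M)\big)$ is divergence-free and tangential. On $F_r$ we have $H\simeq r^2$. In $L^2(dy)$, Poincar\'e's inequality gives $\|\psi\|+r\|\nabla\psi\|\lesssim r^3\|\bar v\|$. Moreover
\[
|M|+|\partial_sM|\lesssim r^4\int_0^1|\nabla v|\,ds,\qquad|\nabla_yM|\lesssim r^2\int_0^1|\nabla v|\,ds .
\]
Since $dx=H\,dyds$, $\partial_zs=H^{-1}$ and $|\nabla_ys|\lesssim r^{-1}$, the integral estimate follows. Under \eqref{reg} we have $|\psi|+r|\nabla\psi|\lesssim r^3$ pointwise, and $|\partial_t\psi|\lesssim r$, $|\partial_tM|\lesssim1$ at fixed $(y,s)$. This gives the last claim.
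\end{proof}

\subsection{The opening field}

For a planar field $v$ let $\Sigma(v)=2\nu(\D v+(\dv v)\mathrm{Id})$. Lemma \ref{lem:prof} provides functions $\psi_0$ and $P$ on $\R^2\setminus\{0\}$, homogeneous of degrees $2$ and $-2$, such that
\begin{equation}\label{film}
w_0=\frac{-y/2+\nabla^\perp\psi_0}{H_0}\qquad\text{solves}\qquad-\dv\big(H_0\Sigma(w_0)\big)+2\alpha w_0=H_0\nabla P.
\end{equation}
For small $\delta$ we define $w=w_c$ and $w^\delta=w^\delta_c$ in the gap by
\[
\hat w=(m,s),\qquad m=-\frac y2+\nabla^\perp\Big(\frac{\psi_0H_0}{h+H_0}\Big),\qquad w^\delta=\chi(H/\delta^2)\,w,
\]
and we extend $w^\delta$ by zero to the rest of the fluid and to the solids. The definition does not depend on the choice of the $y$-axes. Since $\dv m=-1$, the field $w$ is divergence-free. Since $\psi_0H_0$ is homogeneous of degree $4$, we have $|\nabla^km|+H|\nabla^k\partial_hm|\lesssim H^{(1-k)/2}$ for $k\le2$. It follows that $\partial_zw'=0$ and
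\begin{equation}\label{wb}
|w|+|\nabla_yw_3|\lesssim H^{-1/2},\qquad|\nabla w|\lesssim H^{-1},\qquad|\partial_tw|\lesssim|\dot h|H^{-3/2}+|\dot q|H^{-1}.
\end{equation}
The same bounds hold for $w^\delta$. In particular $\|w^\delta\|_2\lesssim\delta$ and $\|w^\delta\|_3\lesssim\delta^{1/3}$.

\begin{lemma}\label{lem:sec}
There are fields $\phi_\xi(q)\in\cH(q)$ with rigid part $\xi$ and linear in $\xi$, whose fluid part is smooth in $q$ and $C^2$ in $x$ on $\{d>0\}$. If $q$ and $\xi$ are Lipschitz in time, then $\phi_\xi-\zeta(\xi)w$ satisfies \eqref{reg} in each gap. If moreover $|\zeta(\xi)|\lesssim\sqrt h$, then so do $\zeta(\xi)w$ and, uniformly in $\delta$, $\zeta(\xi)w^\delta$. This last condition holds for the rigid part of every $\phi\in\cT$.
\end{lemma}

\begin{proof}
Let $m_1=-y\int_0^1(G(\theta y)-\zeta)\theta\,d\theta$, so that $\dv m_1=\zeta-G$ and $m_1=O(|y|^2)$. Define
\[
\hat\phi^{\,\rm in}=\zeta\hat w+\big(m_1,\ G_-+s(G-\zeta)\big).
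\]
This field is divergence-free and has the required normal traces. The second summand defines a field satisfying \eqref{reg}, by direct differentiation.

Outside the sets $|y|<r_0/2$ let $\phi^{\rm out}=\curl\sum_i\theta_iA_i$. Here $\curl A_i=\xi_i$, and $\theta_i$ equals $1$ near $\partial S_i(q)$ and $0$ near the other solids. By Stokes' theorem the flux of $\phi^{\rm out}$ through the cylinder $|y|=r$ is $-\int_{|y|<r}G$, which is also the flux of $\phi^{\rm in}$. So Lemma \ref{lem:cut} applies to $v=\phi^{\rm out}-\phi^{\rm in}$ with $r=r_0$, and $\phi^{\rm in}+\eta v+\cK_{r_0}v$ joins the two fields.

The claims on $\zeta w$ and $\zeta w^\delta$ follow from \eqref{wb} and $h\lesssim H$. For bounded $\phi$, integration of \eqref{flux} over $|y|<r$ gives $|\zeta|r^2\lesssim r(h+r^2)$. Optimizing in $r$ yields $|\zeta|\lesssim\sqrt h$.
\end{proof}

The fields $\phi_\xi(q)$ are bounded in $L^3$ and therefore continuous in $q$ with values in $L^2$. Fix $L$ so large that $|y|<2\delta$ and $h\le2\delta^2$ imply $H<L\delta^2$. Let $A_\delta(u)^2$ be the contribution of the regions $\{H_c<L\delta^2\}$, $c\in\cC$, to $a(u,u)$. The next lemma is the central estimate.

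\begin{lemma}\label{lem:key}
There is a smooth function $\kappa=\kappa_c$ on $\cU$ with the following property. Let $q$ be contact-free and let $u\in V(q)$ have the rigid part $\dot q$. Then
\[
J_\delta:=\int_Fu\cdot(\partial_tw^\delta+u\cdot\nabla w^\delta)\,dx,\qquad R_\delta:=a(u,w^\delta)-\kappa\,\dot h\log_+(\delta^2/h)
\]
satisfy
\[
|J_\delta|\lesssim A_\delta(u)^2+\delta\|u\|_V^2,\qquad|R_\delta|\lesssim A_\delta(u)+\delta\|u\|_V .
\]
The first bound also holds with absolute values under the integral.
\end{lemma}

\begin{proof}
We may assume $h\le2\delta^2$. Write $\mathcal A=A_\delta(u)+\delta\|u\|_V$. By \eqref{column},
\begin{equation}\label{loc}
\int_{\{H<L\delta^2\}}|\bar u|^2dy\le\int_{\{H<L\delta^2\}}\frac{|u|^2}H\,dx\lesssim\mathcal A^2 .
\end{equation}

\textbf{Step 1:} Integrating \eqref{flux} over $|y|<r$ and using the Cauchy--Schwarz inequality on the circle, we get
\[
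\frac{\dot h^2r^3}{(h+r^2)^2}\lesssim\int_{|y|=r}|\bar u|^2+r|\dot q|^2 .
\]
Integration over $0<r<\delta$ gives $\dot h^2\log(1+\delta^2/h)\lesssim\mathcal A^2$. On the support of $w^\delta$ we have $\int H^{-2}dx\lesssim\log(1+\delta^2/h)$. So \eqref{wb} and \eqref{loc} yield
\[
|J_\delta|\lesssim\int_{\{H<2\delta^2\}}\frac{|u|^2}{H}+\frac{|\dot h||u|}{H^{3/2}}+\frac{|\dot q||u|}{H}\,dx\lesssim\mathcal A^2+\delta|\dot q|\mathcal A,
\]
which is the first estimate.

\textbf{Step 2:} If $h\ge\delta^2$, then $a(w^\delta,w^\delta)\lesssim1$ and the second estimate is clear. Let $h<\delta^2$ and put $\tilde\chi=\chi(|y|/\delta)-\chi(|y|/\sqrt h)$. The functions $\chi(H/\delta^2)-\tilde\chi$ and $\nabla\tilde\chi$ are supported where $H\simeq h$ or $H\simeq\delta^2$. On that set $\int H^{-1}dy\lesssim1$. Up to an error $O(\mathcal A)$ we may thus replace $w^\delta$ by $\tilde\chi w$ and omit the derivatives of $\tilde\chi$.

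On the support of $\tilde\chi$ we have $H\simeq|y|^2$. With $\varepsilon(y)=h|y|^{-2}+|y|$ and $k=0,1$,
\[
|\nabla^k(w'-w_0)|\lesssim\varepsilon|y|^{-1-k},\qquad|\nabla^k(H-H_0)|\lesssim\varepsilon|y|^{2-k},\qquad\int_{\operatorname{supp}\tilde\chi}\frac{\varepsilon^2}{|y|^2}\,dy\lesssim1 .
\]
As $u$ and $w$ are divergence-free, $2\nu\D u:\D w=\Sigma(w'):\D_yu'+O(|y|^{-1}|\nabla u|)$. On both surfaces $w=(w_0,0)+O(\varepsilon/|y|)$, $[u]=u+O(|\dot q|)$ and $dS=(1+O(|y|^2))\,dy$. Since $\int\tilde\chi|y|^{-1}|\nabla u|\,dx\lesssim\delta\|u\|_V$, we obtain
\[
a(u,w^\delta)=\int\tilde\chi\,\Sigma(w_0):\nabla_yu'\,dx+\alpha\int\tilde\chi\,w_0\cdot\big(u'|_{s=0}+u'|_{s=1}\big)dy+O(\mathcal A).
\]
Now $\int\nabla_yu'\,dz=H\nabla\bar u+O(|y|\int|\partial_zu|\,dz)$, and both traces of $u'$ equal $\bar u+O(\int|\partial_zu|\,dz)$. The resulting errors are again bounded by $\int\tilde\chi|y|^{-1}|\nabla u|\,dx$. We integrate by parts twice and use \eqref{film}, \eqref{loc} and $\|\nabla\tilde\chi\|_{L^2(dy)}\lesssim1$:
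\begin{align*}
a(u,w^\delta)&=\int\tilde\chi\big(H\Sigma(w_0):\nabla\bar u+2\alpha w_0\cdot\bar u\big)dy+O(\mathcal A)\\
&=\int\tilde\chi\,\nabla P\cdot H\bar u\,dy+O(\mathcal A)=\int\tilde\chi\,PG\,dy+O(\mathcal A).
\end{align*}
By \eqref{flux} the last integral is $\dot h\int\tilde\chi P\,dy+O(\delta|\dot q|)$. By homogeneity, $\int\tilde\chi P\,dy=\kappa\log(\delta^2/h)$ with $\kappa=\frac12\int_{|y|=1}P$.
\end{proof}

\section{Approximate system}\label{sec:approx}

From now on $q_*$ is regular. After shrinking $\cU$ there is a velocity $\xi_*$ with $\zeta_c(\xi_*)\ge1$ on $\cU$ for all $c\in\cC$. We fix a smaller neighbourhood $\cU'\Subset\cU$ and assume $q_0\in\cU'$. The approximation combines a Galerkin scheme with the repulsive forces
\[
\lambda_c^n=-U_n'(h_c)\ge0,\qquad U_n(h)=\Big(\frac1{nh}-1\Big)_+^3 .
\]
They vanish for $h_c\ge1/n$, and $U_n(h_c)\le\lambda^n_c/n$.

Fix a contact-free $q_\sharp\in\cU$. For $\cC'\subset\cC$ and $k\in\mathbb N$ with $1/k<r_0$, let $W_{\cC',k}$ be the space of $v\in V(q_\sharp)$ which vanish in the solids and on the parts $|y|<1/k$ of the gaps $c\in\cC'$. Choose linearly independent $v_1,v_2,\ldots\in W_{\emptyset,k}$ whose span meets each of these countably many spaces in a dense subspace. Choose also a basis $b_1,b_2,\dots$ of $Y$. We look for a contact-free motion $q_n$ and fields
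\[
u_n=\phi_{\dot q_n}(q_n)+\sum_{l\le n}\beta_l(t)\,\cP_{q_n,q_\sharp}v_l,\qquad B_n\in\operatorname{span}(b_1,\dots,b_n),
\]
such that
\begin{align}
\int_\Omega\rho_n(\partial_tu_n+u_n\cdot\nabla u_n)\cdot\phi\,dx+a(u_n,\phi)&=\int_\Omega f_n\cdot\phi\,dx+\sum_c\lambda^n_c\zeta_c(\phi),\label{gal1}\\
\int_\Omega\partial_tB_n\cdot b_l\,dx&=\int_\Omega(u_n\times B_n-\sigma_n^{-1}\curl B_n)\cdot\curl b_l\,dx\label{gal2}
\end{align}
for all $\phi=\phi_\xi(q_n)$, $\phi=\cP_{q_n,q_\sharp}v_l$ and $l\le n$. An index $n$ marks quantities formed with $(q_n,u_n,B_n)$.

We obtain $q_n(0)$ by moving $q_0$ with the velocity $\xi_*$ for the time $1/n$. Then $U_n(h_c)=0$ initially. By Lemma \ref{lem:dens}, applied to $u_0$ minus the field $\phi_\xi(q_0)$ with the same rigid part, and a diagonal choice, we can arrange $(u_n,B_n)(0)\to(u_0,B_0)$ in $L^2$.

\begin{proposition}\label{prop:approx}
There is $T>0$, uniform for $q_0\in\cU'$ and bounded $\cE_0$, such that for large $n$ the approximate system has a solution on $[0,T]$ with $q_n\in\cU$. It satisfies
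\begin{gather}
\cE_n(t)+\sum_cU_n(h_c(q_n(t)))+\int_0^tD_n=\cE_n(0)+\int_0^t\!\!\int_\Omega\rho_ng\cdot u_n,\label{en}\\
\sup_{[0,T]}\big(\cE_n+|\dot q_n|\big)+\int_0^T\Big(\|u_n\|_V^2+\|B_n\|_{H^1}^2+\sum_c\lambda^n_c\Big)dt\le C.\label{bounds}
\end{gather}
Moreover, for Lipschitz $\xi$, $\zeta_c=\zeta_c(\xi)$ and every interval $I\subset[0,T]$,
\begin{equation}\label{master}
\Big|\cR_n(\phi_\xi^\delta;I)+\sum_c\int_I\zeta_c\,\big(\lambda_c^n+J^n_{c,\delta}-R^n_{c,\delta}\big)dt\Big|\le C\delta^{1/3}{\sum_c}'\Big(\sup_I|\zeta_c|+\int_I|\dot\zeta_c|\,dt\Big).
\end{equation}
The last sum runs over those $c$ for which $h_c(q_n)<2\delta^2$ somewhere on $I$.
\end{proposition}

\begin{proof}
On the contact-free part of $\cU$, \eqref{gal1}--\eqref{gal2} is a system of ordinary differential equations with positive definite mass matrix. Carath\'eodory's theorem gives a local solution. The interfaces move with the normal velocity $u_n\cdot n$, so the transport theorem applies in each phase. Testing with $u_n$ and $B_n$ gives \eqref{en}, because the two magnetic coupling terms cancel. Gronwall's lemma bounds $\cE_n$ and hence $|\dot q_n|$. So $q_n$ stays in a compact part of $\cU$ for a uniform time $T$, and $U_n$ keeps it away from contact. The bounds in $V$ and $H^1$ follow from Lemma \ref{lem:ineq} and the inequality $\|b\|_{H^1}\lesssim\|b\|_2+\|\curl b\|_2$ on $Y$.

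By \eqref{gal1}, $\cR_n(\phi_\xi;I)=-\sum_c\int_I\zeta_c\lambda^n_c$. We insert $\phi_\xi=\phi_\xi^\delta+\sum_c\zeta_cw_c^\delta$. In $\cR_n(\zeta_cw_c^\delta;I)$, the force term, the endpoint terms and the term with $\dot\zeta_c$ are bounded by the right-hand side of \eqref{master}, because $\|w^\delta\|_3\lesssim\delta^{1/3}$. The logarithmic term of Lemma \ref{lem:key} is
\[
\int_I\zeta_c\kappa_c\frac d{dt}\Lambda_\delta(h_c)\,dt,\qquad\Lambda_\delta(h)=\int_0^h\log_+\frac{\delta^2}{h'}\,dh'\le\delta^2 .
\]
After an integration by parts it obeys the same bound. This proves \eqref{master}.

Now fix $\delta$ and take $\xi=\xi_*$. Then $\phi_\xi^\delta$ satisfies \eqref{reg}, so its residual is bounded. So are $J^n_{c,\delta}$ and $R^n_{c,\delta}$ in $L^1(0,T)$. Since $\zeta_c\ge1$, \eqref{master} bounds $\sum_c\int\lambda_c^n$.
\end{proof}

\section{Limit passage with respect to \texorpdfstring{$n\to\infty$}{n}}\label{sec:n}

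\subsection{Uniform bounds and convergent terms}

We pass to subsequences without relabelling. By \eqref{bounds}, $q_n\to q$ uniformly for an admissible Lipschitz motion $q$, and
\[
\lambda^n_c\,dt\rightharpoonup\ell_c\ge0,\qquad D_n\,dt\rightharpoonup\fm\ge0
\]
as measures on $[0,T]$. The measure $\ell_c$ is supported in $\{h_c(q)=0\}$. Also $U_n(h_c(q_n))\to0$ in $L^1(0,T)$ and almost everywhere.

\begin{lemma}\label{lem:comp}
For every $t\in[0,T]$, $u_n(t)$ converges weakly in $L^2$ to some $u(t)\in\cH(q(t))$. Moreover $u_n\to u$ in $L^2((0,T)\times\Omega)$.
\end{lemma}

\begin{proof}
Fix $\delta$ and a constant $\xi$. By \eqref{gal1}, \eqref{bounds} and Lemma \ref{lem:key}, the function
\[
\int_\Omega\rho_nu_n\cdot\phi_\xi(q_n)\,dx+\sum_c\zeta_c\kappa_c\Lambda_\delta(h_c)
\]
has uniformly bounded variation, and its second term converges uniformly. Let $v\in W_{\cC',k}$ lie in the span of the $v_l$. Then $\int u_n\cdot\cP_{q_n,q_\sharp}v$ has uniformly bounded variation on compact intervals on which $h_c(q)>0$ for all $c\notin\cC'$. By Helly's theorem and a diagonal argument, all these functions converge pointwise.

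Fix $t$ and let $\cC'$ be the set of contacts closed at time $t$. Any two weak cluster points of $u_n(t)$ lie in $\cH(q(t))$. They have the same $\rho$-weighted products with all $\phi_\xi(q(t))$ and, by density, with all divergence-free fields in $C_c^\infty(F(q(t)))$. By Lemma \ref{lem:dens} they coincide.

A subsequence along which $\|u_n(t)\|_V\le K$ is bounded in $L^4$, and in $H^1$ locally in each phase. It therefore converges strongly in $L^2$. The set of times at which $\|u_n\|_V>K$ has measure at most $CK^{-2}$. Dominated convergence gives the second claim.
\end{proof}

In particular $\dot q_n\to\dot q$ in $L^2(0,T)$, and $\dot q$ is the rigid part of $u$. We may assume $u_n(t)\to u(t)$ in $L^2$ for almost all $t$. After composition with $\Theta_{q_n,q}$, the gradients and traces of $u_n$ converge weakly in $L^2$ on each set $\{d>\varepsilon\}$. Hence $\|u\|_V\in L^2(0,T)$.

\subsection{Induction equation}

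The fields $u_n$ and $B_n$ are bounded in $L^2(0,T;L^4)$ and $L^{8/3}(0,T;L^4)$ respectively. So $u_n\times B_n$ is bounded in $L^{8/7}(0,T;L^2)$, and the functions $\int B_n\cdot b_l$ are equicontinuous by \eqref{gal2}. As in Lemma \ref{lem:comp}, $B_n(t)\rightharpoonup B(t)$ for all $t$ and $B_n\to B$ in $L^2((0,T)\times\Omega)$. The limit is weakly continuous in time. Since $\sigma_n\to\sigma$ almost everywhere,
\begin{equation}\label{ind2}
\Big[\int_\Omega B\cdot b\,dx\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_\Omega(u\times B-\sigma^{-1}\curl B)\cdot\curl b\,dxdt\qquad\text{for all }b\in Y.
\end{equation}
Both sides vanish if $b$ is a gradient, so \eqref{ind} follows by the Helmholtz decomposition. Moreover $f_n\rightharpoonup f$ in $L^{8/7}(0,T;L^{4/3})$.

\subsection{Momentum equation}

Let $I$ be a compact interval on which $h_c(q)>0$ for all $c\notin\cC'$, and let $v\in W_{\cC',k}$. The fields $\cP_{q_n,q_\sharp}v$ converge in $C(I;L^4)$, and their gradients in the fluid converge in $C(I;L^2)$. The products $u_n\otimes u_n$ converge in $L^1$ and are bounded in $L^1(I;L^2)$. So every term of the residual converges. By \eqref{gal1} and density,
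\begin{equation}\label{hom}
\cR(\cP_{q,q_\sharp}v;I)=0 .
\end{equation}
The same holds if $v$ is multiplied by a Lipschitz function of time. By mollification in time it then holds for all $v\in L^\infty(I;W_{\cC',k})\cap W^{1,\infty}(I;L^2)$.

For fixed $\delta$ and Lipschitz $\xi$, the fields $\phi_\xi^\delta(q_n)$ satisfy \eqref{reg} uniformly in $n$. Using \eqref{tail} near the contacts, we get
\begin{equation}\label{conv}
\cR_n(\phi_\xi^\delta;I)\to\cR(\phi_\xi^\delta;I).
\end{equation}
In the same way, if $\phi$ is the sum of a field $\phi^\delta_\xi$ and a field $\cP_{q,q_\sharp}v$, the transport theorem passes to the limit:
\begin{equation}\label{transport}
\Big[\frac12\int_\Omega\rho|\phi|^2dx\Big]_{t_1}^{t_2}=\int_I\!\int_\Omega\rho\phi\cdot(\partial_t\phi+u\cdot\nabla\phi)\,dxdt .
\end{equation}

\subsection{Energy balance}

By lower semicontinuity, $\fe:=\fm-D\,dt\ge0$, and \eqref{en} gives \eqref{energy} on $[0,T]$. Lower semicontinuity outside the gaps shows in addition that
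\begin{equation}\label{conc}
\text{every weak limit of }A_\delta(u_n)^2dt\text{ is at most }\fe+A_{2\delta}(u)^2dt .
\end{equation}

\begin{lemma}\label{lem:sing}
The measure $\fe$ is singular.
\end{lemma}

\begin{proof}
Almost every $t\in(0,T)$ has the following properties:
\begin{itemize}
\item $q$ is differentiable at $t$, and $\xi=\dot q(t)$ is the rigid part of $u(t)\in V(q(t))$;
\item $\cE_n(t)+\sum_cU_n(h_c(q_n(t)))\to\cE(t)$;
\item $t$ is a Lebesgue point of $\|u\|_V^2$, and in the square mean of $u\in L^2(0,T;L^4)$ and $B\in L^2(0,T;Y)$;
\item $\fm$ and the $\ell_c$ have finite derivatives at $t$.
\end{itemize}
We show that $\fm'(t)\le D(t)$ for such $t$. Let $I=[t,t+\delta^2]$, where $\delta\to0$ along values for which $t+\delta^2$ is not an atom of $\fm$. If $c$ is closed at time $t$, then $\zeta_c(\xi)=\dot h_c(t)=0$ at that time. Thus on $I$
\begin{equation}\label{small}
h_c=o(\delta^2),\qquad\zeta_c(\xi)=O(\delta^2),\qquad\tfrac d{d\tau}\zeta_c(\xi)=O(1).
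\end{equation}
For the other contacts, $w_c^\delta$ and $\lambda_c^n$ vanish on $I$ if $\delta$ is small and $n$ is large.

\textbf{Step 1:} We construct a comparison field. The field $v=u(t)-\phi_\xi(q(t))$ lies in $V(q(t))$ and vanishes in the solids. At each closed contact we replace it by $\eta v+\cK_\delta v$, as in Lemma \ref{lem:cut}, and we call the result $v^\delta$. By Lemmas \ref{lem:cut} and \ref{lem:ineq},
\[
\|v-v^\delta\|_V\to0,\qquad\|v-v^\delta\|_2=o(\delta).
\]
For $\tau\in I$ put
\[
\phi(\tau)=\phi_\xi^\delta(q(\tau))+\cP_{q(\tau),q(t)}v^\delta .
\]
By \eqref{wb} and \eqref{small}, the first summand satisfies \eqref{reg} uniformly in $\delta$. It converges to $\phi_\xi(q(t))$ in $C^1$ away from the closed contacts.

In the gap of a closed contact, $v^\delta$ is supported in $|y|\ge\delta$. In the moving coordinates, $\Theta=\Theta_{q(\tau),q(t)}$ is
\[
(y,z)\mapsto\Big(y,\ \gamma_-(\tau)+(z-\gamma_-(t))\frac{H(\tau)}{H(t)}\Big).
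\]
For $|y|\ge\delta$ and $k\le2$, \eqref{small} gives $|\nabla^k(H(\tau)/H(t)-1)|=o(1)|y|^{-k}$. Hence
\[
|\nabla\Theta-\mathrm{Id}|+d^{1/2}|\nabla^2\Theta|=o(1),\qquad d(\tau,\Theta(\cdot))\simeq d(t,\cdot)\qquad\text{on }\operatorname{supp}v^\delta .
\]
Away from the closed contacts these relations are obvious. Together with \eqref{piola} and Lemma \ref{lem:ineq} they give the following, uniformly for $\tau\in I$ as $\delta\to0$.
\begin{enumerate}
\item[(a)] $\|\phi(t)-u(t)\|_2=o(\delta)$.
\item[(b)] $\phi(\tau)$ is bounded in $L^4$ and tends to $u(t)$ in $L^3$, and $a(\phi(\tau),\phi(\tau))\to a(u(t),u(t))$.
\item[(c)] In the fluid, the squares of $\Gamma=|\nabla\phi|+d^{-1/2}(1+|\phi|)$ are uniformly integrable, and $|\partial_\tau\phi|\lesssim d^{-1/2}\Gamma$.
\end{enumerate}

\textbf{Step 2:} We estimate the residual. By \eqref{hom}, \eqref{conv}, \eqref{master}, Lemma \ref{lem:key} and \eqref{small},
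\[
|\cR(\phi;I)|\lesssim\delta^2\Big(\fm(I)+\sum_c\ell_c(I)+\delta^{1/3}\Big)=o(\delta^2).
\]

\textbf{Step 3:} Put $b=B(t)$ and consider $\frac12\int\rho|u-\phi|^2+|B-b|^2$. This is $o(\delta^2)$ at time $t$ and nonnegative at time $t+\delta^2$. From \eqref{en} we have $\cE(t+\delta^2)+\fm(I)\le\cE(t)+\int_I\!\int\rho g\cdot u$. We expand the squares and use Step 2, \eqref{ind2} and \eqref{transport}. This gives
\begin{align*}
\fm(I)\le{}&\int_I\Big(a(u,\phi)+\int_\Omega\sigma^{-1}\curl B\cdot\curl b\Big)d\tau-\int_I\!\int_\Omega(\curl B\times B)\cdot\phi+(u\times B)\cdot\curl b\\
&+\int_I\!\int_\Omega\rho\,(u-\phi)\cdot(g-\partial_\tau\phi-u\cdot\nabla\phi)+o(\delta^2).
\end{align*}
By Young's inequality and (b), the first term is at most $\frac12\fm(I)+\frac12\delta^2D(t)+o(\delta^2)$. By (b) and the choice of $t$, the mean over $I$ of the second integral tends to $\int(\curl b\times b)\cdot u(t)+(u(t)\times b)\cdot\curl b=0$.

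The mean of $\|u-\phi\|_2$ over $I$ tends to zero. This handles $g$ and the bodies in the third term. The rest of that term is bounded by $C\int_I\!\int_FQ\,\Gamma$, where $Q=|u-\phi|(d^{-1/2}+|u|)$. By Lemma \ref{lem:ineq}, (b) and (c),
\[
\|Q\|_1\lesssim\|u-\phi\|_2,\qquad\|Q\|_2\lesssim1+\|u\|_V^2 .
\]
For every $k$ we have $\int_FQ\,\Gamma\le k\|Q\|_1+\|Q\|_2\|\Gamma1_{\{\Gamma>k\}}\|_2$. We take the mean over $I$, let $\delta\to0$, and then let $k\to\infty$ using (c). So the third term is $o(\delta^2)$. Altogether $\fm(I)\le\delta^2D(t)+o(\delta^2)$.
\end{proof}

\section{Limit passage with respect to \texorpdfstring{$\delta\to0$}{delta}}\label{sec:delta}

\subsection{Contact reaction}

Any weak $L^2(0,T)$-limit $\overline A$ of $A_\delta(u_n)$ satisfies $\overline A{}^2dt\le\fe+A_{2\delta}(u)^2dt$, by \eqref{conc}. Lemma \ref{lem:sing} gives $\overline A\le A_{2\delta}(u)$ almost everywhere. Since $A_{2\delta}(u)\to0$ in $L^2(0,T)$, Lemma \ref{lem:key} yields
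\begin{equation}\label{Rzero}
\lim_{\delta\to0}\limsup_{n\to\infty}\int_0^T|R^n_{c,\delta}|\,dt=0 .
\end{equation}

The integrand of $J^n_{c,\delta}$ is bounded in $L^1$ and converges in $L^1$ on each set $\{d>\varepsilon\}$. By Fatou's lemma, the corresponding expression $J_{c,\delta}$ for $u$ converges absolutely, and it tends to zero in $L^1(0,T)$ as $\delta\to0$. Along a subsequence,
\[
(J^n_{c,\delta}-J_{c,\delta})\,dt\rightharpoonup\mu_c .
\]
The measure $\mu_c$ does not depend on $\delta$, because $w^\delta-w^{\delta'}$ vanishes near the contact. It is supported in $\{h_c=0\}$. Letting $\delta\to0$ in Lemma \ref{lem:key} and \eqref{conc}, we find $\sum_c|\mu_c|\le C_*\fe$, where $C_*$ depends only on the shapes, $\cU$, $\nu$ and $\alpha$. We define
\[
\lambda_c=\ell_c+\mu_c,\qquad\text{so that}\qquad\sum_c\lambda_c^-\le C_*\fe ,
\]
and we obtain $\lambda$ by placing $\lambda_c$ at the contact point in the gap $c$. By \eqref{master}, \eqref{conv} and \eqref{Rzero}, for every Lipschitz $\xi$,
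\begin{equation}\label{sec}
\cR(\phi_\xi^\delta;[0,\tau])+\sum_c\int_{[0,\tau]}\zeta_c(\xi)\,d\lambda_c\to0\qquad\text{as }\delta\to0 .
\end{equation}
This holds for $\tau=T$, and uniformly for all $\tau$ outside a countable set.

Now let $\phi\in\cT^*$ have the rigid part $\xi$. We do not require it to vanish at $T$. The field $v=\phi-\phi_\xi$ vanishes in the solids and satisfies \eqref{reg}. In each gap we replace it by
\[
v_r=v+\chi(h/r^2)\big(\eta v+\cK_rv-v\big).
\]
By Lemma \ref{lem:cut}, $v_r-v$ satisfies \eqref{reg} uniformly in $r$, and it is supported in $\{d\lesssim r^2\}$. The field $v_r$ is Lipschitz in the fluid and vanishes where $|y|<r$ and $h<r^2$. Every time has a neighbourhood on which, for each $c$, either $h_c<r^2$ or $h_c>0$. So \eqref{hom} gives $\cR(v_r;[0,T])=0$, and \eqref{tail} gives $\cR(v;[0,T])=0$. Since $\phi^\delta=\phi_\xi^\delta+v$, we conclude that \eqref{sec} holds for $\tau=T$ with $\phi$ in place of $\phi_\xi$.

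If $\phi\in\cT$, then $\zeta_c(\phi)=0$ on the support of $\lambda_c$, and $\cR(\phi^\delta;[0,T])\to\cR(\phi;[0,T])$, by Lemma \ref{lem:sec} and \eqref{tail}. Hence $\cR(\phi;[0,T])=0$.

\subsection{Proof of the main result}

We have constructed a solution on $[0,T]$ with the properties (i) and (ii). Its final state $(q,u,B)(T)$ is again an admissible initial state. By \eqref{en} its energy is at most $\cE_0+\int_0^T\!\int\rho g\cdot u-\fm([0,T])$. We add the difference to $\fe$ as an atom at $T$ and restart. The endpoint terms of the residuals cancel, so the concatenation is a weak solution with (i) and (ii).

At each restart we choose $q_*$, $\cU$, $\cU'$ and the step so that its length is at least half of the supremum of all lengths in $(0,1]$ which Proposition \ref{prop:approx} allows. Suppose the restart times accumulate at $T'<\infty$. The energy is bounded on $[0,T')$, so $q$ has an admissible limit at $T'$. If this limit were regular, Proposition \ref{prop:approx} would bound the step lengths from below. This is a contradiction.

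For (iii) it suffices to consider one step $[0,T]$. Let $\xi$ be constant. By \eqref{sec} and $\|w^\delta\|_2\lesssim\delta$, the function
\[
\tau\mapsto\int_\Omega\rho u\cdot\phi_\xi\,dx\,(\tau)-\sum_c\int_{[0,\tau]}\zeta_c(\xi)\,d\lambda_c
\]
agrees, at $\tau=T$ and outside a countable set, with a uniform limit of continuous functions. The value of this limit at $0$ is $\int\rho u_0\cdot\phi_\xi$. If $\phi\in C_c^\infty(F(q(t)))$ is divergence-free, then $\int u\cdot\phi$ is continuous near $t$ by \eqref{hom}. By Lemma \ref{lem:dens}, these two kinds of fields span a dense subspace of $\cH(q(t))$. This gives the one-sided limits and \eqref{jump}.

Write $z=u(t+)-u(t-)$. If $t>0$ and there is a single contact, then $\zeta(z)=\dot h(t+)-\dot h(t-)\ge0$, because $h\ge0=h(t)$. By \eqref{jump}, $\int\rho|z|^2=\lambda(\{(t,x)\})\zeta(z)$. So the atom is positive if $z\ne0$. If $z=0$, it vanishes by \eqref{jump}.

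For (iv), we take $q_*=q_0$ in the first step and $v_*=1/C_*$. By \eqref{energy}, lower semicontinuity and the weak continuity of $B$, the jump $z$ at $t=0$ satisfies
\[
\frac12\int\rho|z|^2+\int\rho z\cdot u_0+\fe(\{0\})\le0 .
\]
By \eqref{jump} the middle term equals $\sum_c\lambda_c(\{0\})\zeta_c(u_0)\ge-C_*v_*\fe(\{0\})$. Hence $z=0$. This completes the proof of Theorem \ref{main}. \hfill$\Box$

\begin{proof}[Proof of Corollary \ref{cor}]
In both cases the curvature assumptions make all contacts nondegenerate. It remains to exclude jamming.

(a) Pick a point $x_i\in S_i(q)$ in each body. At a contact between two bodies $(x_j-x_i)\cdot n_i>0$, by convexity. For each cluster of touching bodies let $e$ be the inner normal of $\partial\Omega$ at one of its contacts with the wall, or $e=0$ if there is none. By assumption $e\cdot n>0$ at all wall contacts of the cluster. The translations $\xi_i=e+\varepsilon x_i$ open all contacts if $\varepsilon>0$ is small.

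(b) We use Sard's theorem for a minimum of smooth functions, as in \cite{BDD}. Fix $(r_i)$ and consider the radii $r_i+\tau\in(0,R)$. In terms of the centres, put
\[
\Phi_{ij}=\tfrac12(|x_i-x_j|-r_i-r_j),\qquad\Phi_{0i}=\dist(x_i,\partial\Omega)-r_i .
\]
The pair $c$ is in contact if and only if $\Phi_c=\tau$. In a jammed configuration, $0$ lies in the convex hull of the gradients $\nabla\Phi_c$ of the contacts. By Carath\'eodory's theorem it lies in the convex hull of an affinely independent subfamily $\cC'$. The points at which the $\Phi_c$, $c\in\cC'$, are smooth, equal and have affinely independent gradients form a smooth manifold. The jammed configuration is a critical point of their common value on this manifold, with critical value $\tau$. There are finitely many $\cC'$, so these $\tau$ form a null set. The set of radii which allow jamming is $\sigma$-compact, and Fubini's theorem concludes the proof.
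\end{proof}

\section{Appendix}

We use the setting of Section \ref{sec:test}.

\begin{lemma}\label{lem:ineq}
Uniformly for admissible $q\in\cU$ and $u\in V(q)$,
\[
\|d^{-1/2}u\|_{L^2(F)}+\|u\|_4\lesssim\|u\|_V .
\]
Uniformly for contact-free $q\in\cU$ we also have $\|u\|_V^2\lesssim a(u,u)+\|u\|_2^2$.
\end{lemma}

\begin{proof}
The first estimate is standard outside the gaps. In a gap, write $u=U(y,s)$. Then
\begin{equation}\label{column}
|U(y,s)|^2\le2|U(y,0)|^2+2H\int_{\gamma_-}^{\gamma_+}|\partial_zu|^2dz .
\end{equation}
So $\sup_s\|U(\cdot,s)\|_{L^2(dy)}\lesssim\|u\|_V$. As $dx=H\,dyds$, this gives the weighted bound. Next, $|\nabla_yU|\lesssim|\nabla u|$ and $|\nabla\sqrt H|\lesssim1$. The planar embedding $W^{1,1}\subset L^2$, applied to $\sqrt H|U|^2$ for fixed $s$, gives
\[
\int H|U|^4dy\lesssim\int|U|^2dy\int\big(|U|^2+H|\nabla u|^2\big)dy .
\]
Integration over $s$ yields the $L^4$-bound.

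For the second estimate we may assume by density that $u$ is smooth in $\overline F$. We have $\int_F2|\D u|^2-|\nabla u|^2=-\int_{\partial F}(u\cdot\nabla u)\cdot n$. Near $\partial S_i$ write $u=\xi_i+v$. As $v$ is tangential, $(v\cdot\nabla v)\cdot n=-(v\cdot\nabla n)\cdot v$. The field $\xi_i\cdot\nabla v-v\cdot\nabla\xi_i=\curl(v\times\xi_i)$ has no flux through $\partial S_i$. Hence the boundary integral is bounded by $C(\|[u]\|^2_{L^2(\partial F)}+|\xi|^2)$, where $C$ does not depend on the distances between the solids.
\end{proof}

\begin{lemma}\label{lem:dens}
Let $q\in\cU$ be admissible. The divergence-free fields in $C_c^\infty(F(q))$ are dense in the space of those $v\in\cH(q)$ which vanish in the solids.
\end{lemma}

\begin{proof}
Let such a $v$ be orthogonal to all of them. By de Rham's theorem, $v=\nabla\pi$ in $F(q)$. Let $\pi_k$ be the truncation of $\pi$ at the levels $\pm k$. Let $\eta_r$ be a cut-off which vanishes within distance $r$ of the contacts and equals $1$ beyond distance $2r$. Away from the contacts $F(q)$ is a smooth domain, so $\eta_r\pi_k$ extends to a function in $H^1(\R^3)$. Thus $\int v\cdot\nabla(\eta_r\pi_k)=0$. Since $\|\nabla\eta_r\|_2\to0$ as $r\to0$, we get $\int_F|\nabla\pi_k|^2=0$ for all $k$. Hence $v=0$.
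\end{proof}

\begin{lemma}\label{lem:prof}
For every positive definite quadratic form $H_0$ on $\R^2$ there are functions $\psi_0$ and $P$, homogeneous of degrees $2$ and $-2$, which satisfy \eqref{film}. They are smooth in $(H_0,y)$ for $y\ne0$, and $w_0$ is equivariant under orthogonal changes of the variable $y$.
\end{lemma}

\begin{proof}
Among the functions $\psi=|y|^2\Psi(y/|y|)$ with $\Psi\in H^2(\mathbb S^1)$, minimize
\[
\int_{1<|y|<2}H_0\,\Sigma(v):\nabla v+2\alpha|v|^2\,dy,\qquad v=\frac{-y/2+\nabla^\perp\psi}{H_0}.
\]
By Korn's inequality on the annulus and $2\psi=y\cdot\nabla\psi$, the quadratic part is coercive on $H^2(\mathbb S^1)$. So there is a unique minimizer $\psi_0$, and it depends smoothly on $H_0$. Uniqueness gives the equivariance. The Euler--Lagrange equation is a linear fourth-order equation on $\mathbb S^1$ with smooth coefficients and positive leading coefficient. Therefore $\psi_0$ is smooth.

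Let $E_0=H_0^{-1}\big(-\dv(H_0\Sigma(w_0))+2\alpha w_0\big)$, which is homogeneous of degree $-3$. We integrate by parts twice in the first variation. The boundary terms are fluxes of fields of degree $-1$, so the contributions of the two circles cancel. We obtain $\int_{1<|y|<2}\psi\,\nabla^\perp\!\cdot E_0\,dy=0$ for all $\psi$ of degree $2$. As $\nabla^\perp\!\cdot E_0$ is homogeneous, it vanishes. By Euler's identity $E_0=\nabla P$ with $P=-\frac12y\cdot E_0$.
\end{proof}

\end{document}
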